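\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{divi}{Divisibility}
\newtheorem*{capa}{Capacity}
\newtheorem*{rcapa}{Rounded Capacity}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\str}{\mathrm{strict}}
\newcommand{\weak}{\mathrm{weak}}

\title{How Many Voters Does Saari's Theorem Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saari proved that one electorate, voting by plurality, can produce any prescribed outcomes in the races among all subsets of $n$ candidates. We determine how large this electorate must be. In the worst case, prescribing the winners takes $(1+o(1))\sqrt n\,3^n/(4\sqrt\pi)$ voters, prescribing strict rankings takes $(1+o(1))n^{3/2}3^n/(6\sqrt\pi)$ voters, and allowing ties doubles the latter number. For rankings, with or without ties, we characterize for every $n$ the electorate sizes that can produce all outcomes. Finally, we give an exact formula for the margin by which arbitrary strict rankings can be produced under any positional rule.
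\end{abstract}

\section{Introduction}

Candidates enter and leave elections, and under plurality rule the result depends on who runs. The withdrawal of a loser can change the winner even though no voter has changed her mind. \citet{Saari} showed that this dependence can take any form. Assign a ranking to each subset of $n$ candidates, with no consistency across subsets. Then there is a single electorate of sincere voters with transitive preferences whose plurality tallies produce all of these rankings.

The force of such a result depends on the electorate it requires. For races between two candidates, this is well understood. \citet{McGarvey} showed that all patterns of pairwise majorities occur. \citet{Stearns} and \citet{EM} showed that the number of voters needed is of order $n/\log n$, and \citet{Alon} showed that the margin that can be guaranteed is of order $1/\sqrt n$. We answer the same two questions for Saari's theorem: how many voters does it need, and how close must the races be?

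The answer is not obvious even with three candidates. Suppose we want $a$, $b$ and $c$ to finish in this order when all three run, and we want every two-candidate race to go the opposite way. Nine voters can do this. One might expect a tenth voter to make the task easier, but no electorate of ten voters produces these outcomes. We will see that the same obstruction governs the problem for every $n$.

In Section~\ref{sec:frame}, we set out the framework and describe an electorate as an integer flow through the lattice of subsets of candidates. The flow on each arc is a Block--Marschak polynomial of the tallies. When all races are tied, the voters are spread evenly over the arcs of each level. Breaking ties disturbs this flow, and an electorate is too small when some arc is driven below zero.

In Section~\ref{sec:rank}, we study rankings. We show that $N$ voters can produce every pattern of rankings, ties included, if and only if
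\[
\operatorname{lcm}(1,\dots,n)\text{ divides }N
\quad\text{and}\quad
N\ \ge\ \max_{1\le k\le n}\ (n+k-2)\,k\binom nk2^{\,n-k-1}.
\]
We give a similar exact condition for strict rankings. The resulting worst-case numbers of voters are asymptotic to $n^{3/2}3^n/(3\sqrt\pi)$ and to half of that, respectively. Most strict patterns need exponentially fewer voters, so these bounds cannot be found by counting patterns and profiles.

In Section~\ref{sec:win}, only the winner of each race is prescribed. The lower bound is harder here, because a list of winners does not directly force any candidate's tally to be below average. We show that the answer is asymptotic to $\sqrt n\,3^n/(4\sqrt\pi)$, and that the best guaranteed margin is asymptotic to its reciprocal. In Section~\ref{sec:pos}, we turn to arbitrary positional rules and compute the best guaranteed margin for strict rankings exactly.

The closest earlier work is \citet{DS}, who introduce the sets of electorate sizes that realize all ranking patterns and all strict ranking patterns. They prove that the first set is nonempty, contains only multiples of $\operatorname{lcm}(1,\dots,n)$, and is closed under adding $n!$. For strict patterns, they construct explicit electorates from load-sharing models. We determine both of their sets. To our knowledge, even the exponential growth rate of the required electorate was not known before. The version of Saari's theorem for winners is the one that \citet{KM} extend to a broad class of voting rules. The single pattern in which all races are tied corresponds to a min-wise independent family of permutations, whose least size is $\operatorname{lcm}(1,\dots,n)$ \citep{BCFM,TIS}. Our main tool comes from the theory of random utility \citep{BM,Falmagne}, in the network form due to \citet{Fiorini}. The use of alternating signs to force large M\"obius coefficients goes back to the analysis of parity by \citet{MP}.

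\section{Framework and Flow Representation}\label{sec:frame}

Let $X$ be a set of $n\ge2$ candidates. A \emph{race} is a nonempty subset of $X$. A \emph{profile} of size $N\ge1$ is a list of $N$ linear orders on $X$, one for each voter. For $x\in S$, the \emph{tally} $t(x,S)$ is the number of voters whose favorite member of $S$ is $x$. Throughout, $s$ denotes the size of the race $S$, and $k$ denotes the size of the race $T$.

\begin{defn}
A \emph{ranking pattern} assigns to each race a weak order of its members. It is \emph{strict} if it has no ties. A profile \emph{realizes} the pattern if the tallies $t(\cdot,S)$ induce the assigned order in every race $S$. A \emph{winner pattern} assigns to each race a member $c(S)\in S$. A profile realizes it if $c(S)$ has strictly the largest tally in every race $S$.
\end{defn}

The \emph{cost} of a pattern is the least size of a profile that realizes it. We write $v_\weak(n)$, $v_\str(n)$ and $v_\win(n)$ for the largest cost of a ranking pattern, a strict ranking pattern and a winner pattern. Following \citet{DS}, $\Theta_n$ is the set of $N$ such that every ranking pattern is realized by some profile of size exactly $N$. The set $\hat\Theta_n$ is defined likewise for strict patterns.

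The \emph{margin} of a profile realizing a strict pattern is the smallest gap between two tallies in the same race, divided by $N$. For a winner pattern, it is the smallest lead of a winner over a rival, divided by $N$. For each pattern, take the supremum of the margin over the profiles that realize it. The smallest of these suprema are denoted by $\eps_\str(n)$ and $\eps_\win(n)$. A lead is at least one vote, so $v_\str\ge1/\eps_\str$ and $v_\win\ge1/\eps_\win$.

\subsection{Hasse Diagram}

We construct tallies first and voters afterwards. A \emph{table} of size $N>0$ is any family of real numbers $t(x,S)$, $x\in S\subseteq X$, with $\sum_{x\in S}t(x,S)=N$ in every race. Its Block--Marschak polynomials are
\[
q(x,T):=\sum_{S\supseteq T}(-1)^{|S\setminus T|}\,t(x,S),\qquad x\in T.
\]
By M\"obius inversion, $t(x,S)=\sum_{T\supseteq S}q(x,T)$.

Place $q(x,T)$ on the arc from $T$ to $T\setminus\{x\}$ in the Hasse diagram of the subsets of $X$. A linear order is a path from $X$ to $\emptyset$ that deletes the candidates from best to worst. It uses this arc exactly when $T$ consists of $x$ and the candidates below $x$. A \emph{weighted profile} gives a nonnegative real weight to each order, and its tallies are sums of weights.

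\begin{lem}[Falmagne]\label{lem:flow}
A table of size $N$ is the tally table of a weighted profile if and only if $q(x,T)\ge0$ for all $x\in T$. In that case, $q(x,T)$ is the total weight of the orders that use the corresponding arc. If the table also has integer entries, it is the tally table of a profile of $N$ voters.
\end{lem}

This is the theorem of \citet{Falmagne}. The integer statement follows from the flow proof of \citet{Fiorini}, which we include in the Appendix.\footnote{The proof rests on the fact that inflow equals outflow for every table, whether or not it comes from voters. This identity is due to Falmagne. It is also the leakage-free case of Lemma~1 in \citet{CM}.} Figure~\ref{fig} shows the flow for the example in the introduction.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,lab/.style={fill=white,inner sep=1.5pt,font=\small}]
\node (X) at (0,4.5) {$\{a,b,c\}$};
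\node (bc) at (-3,3) {$\{b,c\}$};
\node (ac) at (0,3) {$\{a,c\}$};
\node (ab) at (3,3) {$\{a,b\}$};
\node (c) at (-3,1.3) {$\{c\}$};
\node (b) at (0,1.3) {$\{b\}$};
\node (a) at (3,1.3) {$\{a\}$};
\node (e) at (0,-0.2) {$\emptyset$};
\foreach \u/\v/\f in {X/bc/4,X/ac/3,X/ab/2,bc/c/1,bc/b/3,ac/c/0,ac/a/3,ab/b/0,ab/a/2,c/e/1,b/e/3,a/e/5}
  \draw[->] (\u) -- node[lab,pos=0.3] {$\f$} (\v);
\end{tikzpicture}
\caption{The flow of the table in which $a,b,c$ receive $4,3,2$ votes in the full race and each pair is reversed by $5$ votes to $4$. It splits into one voter $abc$, three voters $acb$, three voters $bca$ and two voters $cba$.}\label{fig}
\end{figure}

The number of arcs leaving the sets of size $k$ is $h_k:=k\binom nk$. Giving equal weight to all orders produces the table $N/s$ and, by symmetry, the flow $N/h_k$ on each of these arcs. Write $\delta(x,S):=t(x,S)-N/s$ for the deviation from a tie. By linearity, every table satisfies
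\begin{equation}\label{eq:basic}
q(x,T)=\frac N{h_k}+\sum_{S\supseteq T}(-1)^{|S\setminus T|}\,\delta(x,S).
\end{equation}
The first term is smallest near $k=n/2$, while the number of deviations, $2^{n-k}$, is largest for small $k$. The product $h_k2^{n-k}$ peaks near $k=n/3$, which is where the base $3$ comes from. We set
\[
w_k:=h_k2^{n-k-1},\qquad W_n:=\max_{1\le k\le n}w_k,\qquad M_n:=\max_{1\le k\le n}(n+k-2)w_k,
\]
and $L_n:=\operatorname{lcm}(1,\dots,n)$.

\begin{lem}\label{lem:asym}
As $n\to\infty$,
\[
W_n\sim\frac{\sqrt n\,3^n}{4\sqrt\pi},\qquad M_n\sim\frac{n^{3/2}\,3^n}{3\sqrt\pi},\qquad L_n=o(W_n).
\]
Moreover, $w_k\sim W_n$ uniformly for $|k-n/3|\le 2n^{1/3}$.
\end{lem}

\section{Ranking Patterns}\label{sec:rank}

\subsection{Characterization}

We begin with patterns that may contain ties. If all candidates in a race are tied, the size of the race divides $N$. This gives the necessary condition found by \citet{DS}.

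\begin{divi}
$L_n$ divides $N$.
\end{divi}

The second condition comes from \eqref{eq:basic}. Fix $x\in T$, and say that a pattern \emph{alternates at $(x,T)$} if, in each race $S\supseteq T$, candidate $x$ is alone in last place when $|S\setminus T|$ is even and alone in first place when $|S\setminus T|$ is odd. Then no term of the sum in \eqref{eq:basic} is positive. Their combined effect must be absorbed by the $N/h_k$ voters on a single arc.

\begin{capa}
$N\ge M_n$.
\end{capa}

\begin{thm}[Characterization]\label{thm:weak}
For every $n\ge2$, $N\in\Theta_n$ if and only if $N$ satisfies Divisibility and Capacity.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{c|rrrrrrrr}
\toprule
$n$ & 3&4&5&6&7&8&9&10\\
\midrule
$L_n$ & 6&12&60&60&420&840&2520&2520\\
$M_n$ & 18&96&400&1680&6720&24192&88704&322560\\
$\min\Theta_n$ & 18&96&420&1680&6720&24360&90720&322560\\
\bottomrule
\end{tabular}
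\caption{The set $\Theta_n$ is the arithmetic progression with first term $\min\Theta_n$ and difference $L_n$.}
\end{table}

For strict patterns, Divisibility is not required, but rounding still matters. Among $s$ distinct integers with sum $N$, the smallest is at most $\ell_s$ and the largest is at least $u_s$, where
\[
\ell_s:=\Big\lfloor\frac Ns-\frac{s-1}2\Big\rfloor,\qquad
u_s:=\Big\lceil\frac Ns+\frac{s-1}2\Big\rceil .
\]
Applying these bounds to an alternating pattern gives the next condition.

\begin{rcapa}
For every $k=1,\dots,n$,
\[
\sum_{\substack{0\le j\le n-k\\ j\text{ even}}}\binom{n-k}j\ell_{k+j}\ \ge\ \sum_{\substack{0\le j\le n-k\\ j\text{ odd}}}\binom{n-k}ju_{k+j}.
\]
\end{rcapa}

\begin{thm}[Characterization without ties]\label{thm:strict}
For every $n\ge2$, $N\in\hat\Theta_n$ if and only if $N$ satisfies Rounded Capacity. In particular, $\hat\Theta_n$ contains every $N\ge M_n/2+2W_n$ and no $N<M_n/2$.
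\end{thm}

We can now explain the example in the introduction. For $n=3$ and $k=2$, Rounded Capacity reads $\ell_2\ge u_3$. With ten voters, $\ell_2=4$ and $u_3=5$. In words, $a$ needs at least five votes to head a strict ranking of three candidates. She keeps those votes when $c$ withdraws, so she cannot lose to $b$. Checking all three inequalities gives $\hat\Theta_3=\{9\}\cup\{11,12,13,\dots\}$.

Both sufficiency proofs are constructive. The tallies are written down race by race, and the voters are read off the flow.

\subsection{Hardest and Typical Patterns}

Membership in $\Theta_n$ or $\hat\Theta_n$ asks one size to serve all patterns. Letting the size depend on the pattern saves almost nothing in the worst case.

\begin{thm}[Cost of rankings]\label{thm:cost}
As $n\to\infty$,
\[
v_\str(n)\sim\frac{n^{3/2}\,3^n}{6\sqrt\pi},\qquad v_\weak(n)\sim\frac{n^{3/2}\,3^n}{3\sqrt\pi}.
\]
If $n$ is not a prime power, then $v_\weak(n)=L_n\lceil M_n/L_n\rceil$.
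\end{thm}

For pairwise majorities, a random pattern is as costly as the worst one up to a constant factor. This fails for plurality on all races.

\begin{prop}[Typical patterns]\label{prop:typ}
With probability tending to one, a uniformly random strict pattern is realized by $\lceil n^3(1+\sqrt2)^n\rceil$ voters.
\end{prop}

\section{Winner Patterns}\label{sec:win}

We now prescribe only who wins, so that a pattern is an arbitrary choice function.

\begin{thm}[Cost of winners]\label{thm:win}
For every $n\ge2$,
\[
3^{n-2}\le\frac1{\eps_\win(n)}\le v_\win(n)\le W_n+L_n+1 .
\]
As $n\to\infty$,
\[
v_\win(n)\sim\frac1{\eps_\win(n)}\sim\frac{\sqrt n\,3^n}{4\sqrt\pi}.
\]
\end{thm}

The bound $3^{n-2}$ comes from letting two candidates $x$ and $y$ win alternately, according to the parity of the size of the race. This requires about $3^{n-2}$ voters who place the better of $x$ and $y$ roughly two thirds of the way down their orders, in a window whose width is of order $\sqrt n$. If positions were distributed as in a uniformly random order, such a window would hold a fraction of the electorate of order $1/\sqrt n$. This is the missing factor.

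The difficulty is to force this distribution using winners alone. We apply the parity rule only to races with more than about $5n^{9/10}$ candidates, and we choose the winners of the smaller races at random. Every realizing profile must then be nearly tied, on average, in the smaller races. This approximately fixes many moments of the position of the better of $x$ and $y$. A polynomial concentrated in the middle of the window converts these moments into the sharp bound.

\section{Positional Rules}\label{sec:pos}

Saari's theorem is not confined to plurality. A \emph{positional rule} $p$ specifies real numbers $p_s(b)$ for $0\le b<s\le n$. In a race of size $s$, a voter gives $p_s(b)$ points to the candidate whom she ranks above exactly $b$ rivals. We define realization and margin for strict patterns as before, with total scores in place of tallies. We write $v_p(n)$ for the largest cost and $\eps_p(n)$ for the best guaranteed margin.

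\subsection{Characterization for Positional Rules}

Expand $p_s(b)=\sum_{j=0}^{s-1}a_{s,j}\binom bj$. The top coefficient is
\[
d_s:=a_{s,s-1}=\sum_{b=0}^{s-1}(-1)^{s-1-b}\binom{s-1}bp_s(b).
\]
Scores depend on the profile only through its plurality table. Indeed, the score of $x$ in $S$ is
\begin{equation}\label{eq:score}
\sigma(x,S)=\sum_{T\ni x}q(x,T)\,p_s(|S\cap T|-1)=\sum_{R:\,x\in R\subseteq S}a_{s,|R|-1}\,t(x,R),
\end{equation}
where the second equality holds because $\binom{|S\cap T|-1}j$ counts the sets $R$ of size $j+1$ with $x\in R\subseteq S\cap T$. We use \eqref{eq:score} to define scores for every table. Let $\tau(x,S):=\sigma(x,S)-\frac Ns\sum_bp_s(b)$ be the deviation from the average score. Subtracting the table $N/s$ gives
\begin{equation}\label{eq:tri}
\tau(x,S)=\sum_{R:\,x\in R\subseteq S,\ |R|\ge2}a_{s,|R|-1}\,\delta(x,R).
\end{equation}

For fixed $x$, this is a triangular system with diagonal entries $d_s$. Call $p$ \emph{nonsingular} if $d_2,\dots,d_n$ are all nonzero. In that case, we can solve for $\delta(x,\cdot)$ and substitute into \eqref{eq:basic}. This yields unique coefficients $\kappa$ such that every table satisfies
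\begin{equation}\label{eq:kappa}
q(x,T)=\frac N{h_k}+\sum_{S\ni x,\ s\ge2}\kappa_x(T,S)\,\tau(x,S).
\end{equation}
Define
\[
\Lambda(p):=\max_{x\in T\subseteq X}\ h_k\sum_{S\ni x,\ s\ge2}(s-1)\,|\kappa_x(T,S)|,
\qquad d:=\max_{2\le s\le n}|d_s|.
\]

\begin{thm}[Characterization for positional rules]\label{thm:pos}
A positional rule $p$ realizes every strict pattern if and only if it is nonsingular. In that case,\\
i) $\eps_p(n)=2/\Lambda(p)$,\\
ii) for every integer $N\ge2d\Lambda(p)$, each strict pattern is realized by $N$ voters, and\\
iii) if the points are integers, then $\Lambda(p)/2\le v_p(n)\le\lceil2d\Lambda(p)\rceil$.
\end{thm}

The first sentence is in substance due to \citet{Saari}, who showed that patterns can be missing only for rules in an algebraic set. Our contribution is parts i)--iii). For plurality, $\tau=\delta$ and $\Lambda(p)=M_n$. Hence, for every $n\ge2$,
\[
\eps_\str(n)=2/M_n .
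\]

\subsection{Parametric Rules}

The base $3$ is specific to plurality. For $0\le\lambda<\mu$, consider the \emph{geometric rule} $p_s(b)=\lambda^{s-1-b}\mu^b$, with $0^0=1$. Plurality is the case $\lambda=0$, $\mu=1$.

\begin{prop}[Geometric rules]\label{prop:geo}
The geometric rule is nonsingular, and
\[
\Lambda(p)=\max_{1\le k\le n}\ h_k\,\frac{(1+\mu)^{n-k}(1+\lambda)^{k-1}}{(\mu-\lambda)^{n-1}}\Big(\frac{n-k}{1+\mu}+\frac{k-1}{1+\lambda}\Big).
\]
For fixed $\lambda$ and $\mu$, this is of order $n^{3/2}\big(\frac{2+\lambda+\mu}{\mu-\lambda}\big)^n$. For the rule with points $1,2,4,8,\dots$, the cost $v_p(n)$ is of order $n^{3/2}5^n$.
\end{prop}

We can also ask how large the guaranteed margin can be when the rule is free to vary. Margins scale with the points, so we normalize the points to lie in $[0,1]$.

\begin{prop}[Largest margin]\label{prop:best}
Every nonsingular rule with points in $[0,1]$ has $\eps_p(n)\le4\cdot2^{-n}$. The monotone rule $p_s(b)=\lceil b/2\rceil/n$ is nonsingular and has $\eps_p(n)\ge2^{-n}/(3n^3)$.
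\end{prop}

\section{Final Remarks}

We have determined the number of voters in Saari's theorem for plurality, including the leading constant, for winners, strict rankings and rankings with ties. In each case the bottleneck is the flow through the sets that contain about a third of the candidates.

\textsc{Future Directions:} Three questions remain. First, counting profiles and Proposition~\ref{prop:typ} place the exponential growth rate for a random strict pattern between $2$ and $1+\sqrt2$, and we do not know its value. Second, our result for winners is asymptotic, and we have no exact counterpart of Theorem~\ref{thm:strict} for them. Third, one can prescribe outcomes only for races up to a given size, which interpolates between our problem and that of Erd\H{o}s and Moser.

\textsc{Broader Applications:} A weighted profile of total weight one is a random utility model. It also describes the order of failure among dependent lifetimes. Our margin results therefore apply to choice probabilities and to competing risks. For example, if one observes only a strict ranking of market shares in each menu, random utility can never be rejected. If one also knows that the shares within each menu differ by at least $\eps$, then some such observation rejects it exactly when $\eps>2/M_n$.

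\section{Appendix}

We use the following form of the inequality of \citet{Hoeffding}. A sum of $B$ independent variables, each confined to an interval of length $l$, exceeds its mean by $a>0$ or more with probability at most $\exp(-2a^2/(Bl^2))$. We also use
\begin{equation}\label{eq:sum}
\sum_{S\supseteq T}(s-1)=(n+k-2)2^{n-k-1}=\frac{(n+k-2)w_k}{h_k},
\end{equation}
which holds because the $2^{n-k}$ supersets of $T$ have average size $(n+k)/2$.

\subsubsection*{Proof of Lemma~\ref{lem:flow}}

\begin{proof}
Given a weighted profile, let $f(x,T)$ be the weight of the orders that use the arc from $T$ to $T\setminus\{x\}$. Such an order picks $x$ from $S\ni x$ if and only if $S\subseteq T$. Thus $t(x,S)=\sum_{T\supseteq S}f(x,T)$, and M\"obius inversion gives $q=f\ge0$.

Conversely, take any table. For nonempty $T$, let
\[
D(T):=\sum_{x\in T}q(x,T)-\sum_{z\notin T}q(z,T\cup\{z\})
\]
be the outflow minus the inflow. When we sum over $T\supseteq S$, the arcs that delete a candidate outside $S$ cancel. Hence, for every race $S$,
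\[
\sum_{T\supseteq S}D(T)=\sum_{x\in S}\sum_{T\supseteq S}q(x,T)=\sum_{x\in S}t(x,S)=N.
\]
So $D(X)=N$, and downward induction gives $D(T)=0$ for all other nonempty $T$.

Suppose $q\ge0$. By this balance, any arc with positive flow extends to a path from $X$ to $\emptyset$ with positive flow on every arc. Give the corresponding order a weight equal to the smallest flow on the path, and subtract that weight along the path. Balance is preserved and an arc is emptied, so repeating this step exhausts the flow. The resulting weighted profile has total weight $N$ and satisfies $f=q$, so its table is $t$. If $t$ is integral, then so are $q$ and all the weights.
\end{proof}

\subsubsection*{Proof of Lemma~\ref{lem:asym}}

\begin{proof}
Since $h_k=n\binom{n-1}{k-1}$, we have $w_k=\frac n2\,3^{n-1}\,\Prob(Z=k-1)$, where $Z$ is binomial with parameters $n-1$ and $1/3$. The local limit theorem gives, uniformly in $k$,
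\[
w_k=\frac{\sqrt n\,3^n}{4\sqrt\pi}\Big(e^{-9(k-n/3)^2/(4n)}+o(1)\Big).
\]
This proves the statements about $W_n$ and $w_k$. If $|k-n/3|\le n^{2/3}$, then $n+k-2\sim4n/3$. For all other $k$, we have $n+k-2\le2n$ and $w_k=o(W_n)$. Hence $M_n\sim\frac{4n}3W_n$. Finally, $L_n<3^n$ by \citet{Hanson}.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:weak}}

\begin{proof}
For necessity, let $N\in\Theta_n$. The pattern in which every race is tied gives Divisibility. Choose $k$ attaining $M_n$, a race $T$ of size $k$, and $x\in T$. Let $\pi^*$ be the pattern that alternates at $(x,T)$, ties all rivals of $x$ in each race containing $T$, and ties all candidates in every other race.

Consider a profile realizing $\pi^*$ and a race $S\supseteq T$ whose size divides $N$. If $s\ge2$, the rivals of $x$ share an integer deviation $e$, and $\delta(x,S)=-(s-1)e$. We have $e\ge1$ when $x$ is last and $e\le-1$ when $x$ is first. Therefore
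\begin{equation}\label{eq:gap}
(-1)^{|S\setminus T|}\,\delta(x,S)\le-(s-1),
\end{equation}
which also holds for $s=1$. By Divisibility, \eqref{eq:gap} holds for all $S\supseteq T$. Then \eqref{eq:basic} and \eqref{eq:sum} give $0\le q(x,T)\le(N-M_n)/h_k$, which is Capacity.

For sufficiency, fix any ranking pattern and set
\[
t(x,S):=\frac Ns+\#\{z\in S: z\text{ is below }x\}-\#\{z\in S:z\text{ is above }x\},
\]
where the comparisons are strict and refer to the order assigned to $S$. These numbers are integers by Divisibility. They sum to $N$, induce the assigned order, and satisfy $|\delta(x,S)|\le s-1$. By \eqref{eq:basic} and \eqref{eq:sum}, $q(x,T)\ge(N-M_n)/h_k\ge0$ on every arc. Lemma~\ref{lem:flow} supplies the profile.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:strict}}

\begin{proof}
For necessity, fix $k$ and take a strict pattern that alternates at some $(x,T)$ with $|T|=k$. In a realizing profile, $t(x,S)\le\ell_s$ when $|S\setminus T|$ is even, and $t(x,S)\ge u_s$ when it is odd. Substituting into $q(x,T)\ge0$ gives the $k$th inequality of Rounded Capacity.

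For sufficiency, fix a strict pattern. For each $s$, write $N-\binom s2=s\ell_s+r_s$, so that $0\le r_s<s$. Take the numbers $\ell_s,\ell_s+1,\dots,\ell_s+s-1$, and add one to the $r_s$ largest. We obtain $s$ distinct integers with sum $N$, of which the smallest is $\ell_s$ and the largest is $u_s$. In each race of size $s$, assign them to the candidates in the prescribed order. Since $\ell_s\le t(x,S)\le u_s$, Rounded Capacity gives $q\ge0$, and Lemma~\ref{lem:flow} applies.

For the last statement, let $G_k$ be the left side minus the right side of the $k$th inequality. Without floors and ceilings, it would equal $N/h_k-\frac12\sum_{S\supseteq T}(s-1)$. Each of the $2^{n-k}=2w_k/h_k$ roundings lowers it by an amount in $[0,1)$. Thus
\begin{equation}\label{eq:G}
N-\tfrac12(n+k-2)w_k-2w_k\ \le\ h_kG_k\ \le\ N-\tfrac12(n+k-2)w_k,
\end{equation}
and both bounds follow.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:cost}}

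\begin{proof}
Theorems~\ref{thm:weak} and~\ref{thm:strict} give $v_\weak\le L_n\lceil M_n/L_n\rceil$ and $v_\str\le\lceil M_n/2+2W_n\rceil$.

Let $k$ attain $M_n$. Any profile realizing a strict pattern that alternates at $(x,T)$, with $|T|=k$, has a size for which $G_k\ge0$. By \eqref{eq:G}, $v_\str\ge M_n/2$.

Next, suppose that $N$ voters realize $\pi^*$. All races without $x$ are tied, so $L_{n-1}$ divides $N$. If $n$ is not a prime power, then $L_{n-1}=L_n$. The proof of Theorem~\ref{thm:weak} then gives $N\ge M_n$, and the exact formula follows. For general $n$, \eqref{eq:gap} holds for all $S\supseteq T$ other than $X$, and the term $S=X$ in \eqref{eq:basic} is not positive. Hence $N\ge M_n-(n-1)h_k\ge M_n-n^22^n$. Lemma~\ref{lem:asym} completes the proof.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:typ}}

\begin{proof}
Use the table from the proof of Theorem~\ref{thm:strict} with $N=\lceil n^3(1+\sqrt2)^n\rceil$. For fixed $x$, the deviations $\delta(x,S)$ are independent across races. Each has mean zero and lies in an interval of length at most $n$. By Hoeffding's inequality, the sum in \eqref{eq:basic} is below $-n^22^{(n-k)/2}$ with probability at most $e^{-2n^2}$. The binomial theorem gives $h_k2^{(n-k)/2}\le n(1+\sqrt2)^n$, so $N/h_k\ge n^22^{(n-k)/2}$. There are $n2^{n-1}$ arcs, so $q\ge0$ with probability tending to one. Now apply Lemma~\ref{lem:flow}.
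\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:win}}

\begin{proof}
For the upper bound, let $N-1$ be the least multiple of $L_n$ that is at least $W_n$. Given a winner pattern $c$, set
\[
t(x,S):=\frac{N-1}s+\mathbf 1\{x=c(S)\}.
\]
This is an integer table of size $N$ with the prescribed winners. At most $2^{n-k-1}$ supersets $S$ of $T$ have $|S\setminus T|$ odd, so $q(x,T)\ge(N-1)/h_k-2^{n-k-1}\ge0$. By Lemma~\ref{lem:flow}, $v_\win\le W_n+L_n+1$.

For the lower bounds, fix two candidates $x$ and $y$. Say that $c$ follows the \emph{parity rule} at a race $S\supseteq\{x,y\}$ if $c(S)=x$ for even $s$ and $c(S)=y$ for odd $s$. Consider any profile of size $N$ realizing $c$. Let $g$ be the smallest lead of a winner, so that the margin is $g/N$.

\begin{claim}\label{cl:parity}
If $T\supseteq\{x,y\}$ and $c$ follows the parity rule at all $S\supseteq T$, then $q(x,T)+q(y,T)\ge g2^{n-k}$.
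\end{claim}

\begin{proof}
We have
\[
q(x,T)-q(y,T)=\sum_{S\supseteq T}(-1)^{|S\setminus T|}\big(t(x,S)-t(y,S)\big).
\]
All $2^{n-k}$ terms have the same sign and absolute value at least $g$. Both flows are nonnegative, so their sum is at least the absolute value of their difference.
\end{proof}

If $c$ follows the parity rule at every race containing $x$ and $y$, then
\[
N=t(x,\{x,y\})+t(y,\{x,y\})=\sum_{T\supseteq\{x,y\}}\big(q(x,T)+q(y,T)\big)\ge g\,3^{n-2}.
\]
This proves $1/\eps_\win\ge3^{n-2}$. It remains to find, for large $n$, a pattern all of whose realizations satisfy $N\ge(1-o(1))gW_n$. Every $o(\cdot)$ below depends on $n$ only.

The next claim uses the union bound that \citet{ErdosMoon} applied to tournaments.

\begin{claim}\label{cl:random}
For each $s\ge2$, the winners of the races of size $s$ can be chosen so that every profile with these winners satisfies
\[
\sum_{S\supseteq\{x,y\},\,|S|=s}\big|\delta(x,S)+\delta(y,S)\big|\le Nn^2\binom ns^{1/2}.
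\]
\end{claim}

\begin{proof}
Let $B=\binom ns$, and choose the $B$ winners independently and uniformly. For a fixed linear order, the number of these races in which its favorite is the chosen winner has mean $B/s$. It exceeds $B/s+n\sqrt B$ with probability at most $e^{-2n^2}$. Since $n!\,e^{-2n^2}<1$, we can fix the winners so that no order exceeds this bound. Summing over voters gives
\[
\sum_{|S|=s}\delta(c(S),S)\le Nn\sqrt B .
\]
In each race, the deviations sum to zero and $\delta(c(S),S)\ge0$ is the largest of them. Hence
\[
-(s-2)\,\delta(c(S),S)\le\delta(x,S)+\delta(y,S)\le2\,\delta(c(S),S)
\]
whenever $x,y\in S$, and the claim follows.
\end{proof}

Let $m$ be an odd integer with $n^{9/10}\le m\le n^{9/10}+2$. Define $c$ by Claim~\ref{cl:random} on the races of sizes $2,\dots,5m+2$, by the parity rule on the larger races containing $x$ and $y$, and arbitrarily elsewhere. Take a profile that realizes $c$.

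For a uniformly chosen voter, let $J\in\{0,\dots,n-2\}$ be the number of candidates outside $\{x,y\}$ whom she ranks below the better of $x$ and $y$. Let $J_0$ be the same quantity for a uniformly random linear order. By Lemma~\ref{lem:flow},
\[
N\,\Prob(J=j)=\sum_{T\supseteq\{x,y\},\,|T|=j+2}\big(q(x,T)+q(y,T)\big),
\]
and in the same way
\[
\Prob(J_0=j)=\binom{n-2}j\frac2{h_{j+2}}=\frac{2(j+1)}{n(n-1)}.
\]
Claim~\ref{cl:parity} therefore gives
\begin{equation}\label{eq:local}
N\,\Prob(J=j)\ \ge\ g\binom{n-2}j2^{n-j-2}=g\,w_{j+2}\,\Prob(J_0=j)\qquad\text{for }j>5m .
\end{equation}

Among the races of size $r+2$ that contain $x$ and $y$, a voter supports one of these two in exactly $\binom Jr$. The uniform order has all deviations equal to zero. So Claim~\ref{cl:random} gives, for $0\le r\le5m$,
\begin{equation}\label{eq:moments}
\Big|\E\binom Jr-\E\binom{J_0}r\Big|\le n^2\binom n{r+2}^{1/2}\le n^3\Big(\frac{n^r}{r!}\Big)^{1/2}.
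\end{equation}

We combine \eqref{eq:local} and \eqref{eq:moments} through a test polynomial. Put $j^*:=\lfloor(n-1)/3\rfloor$ and $A:=12^3\cdot7^2$, and let $I$ be the set of integers $j$ with $|j-j^*|\le n^{1/3}$.

\begin{claim}\label{cl:poly}
For large $n$, there is a real polynomial $\varphi$ of degree at most $5m$ such that\\
i) $\varphi(j)\ge0$ for $j=0,\dots,n-2$, and $\varphi(j)=0$ for $j=0,\dots,m-1$,\\
ii) $\varphi(j^*)=1$ and $\sum_{0\le j\le n-2,\ j\notin I}\varphi(j)=o(1)$, and\\
iii) $|\varphi(z)|\le A^m$ for all complex $z$ with $|z|\le2n$.
\end{claim}

\begin{proof}
Let $P_m$ be the Chebyshev polynomial defined by $P_m(\cos\theta)=\cos m\theta$. Since $m$ is odd, $F(u):=P_m(u)/(mu)$ is a polynomial of degree $m-1$ with $F(0)^2=1$. Define
\[
H(z):=\binom zm\binom{n-2-z}{2m},\qquad
\varphi(z):=\frac{H(z)}{H(j^*)}\,F\Big(\frac{z-j^*}n\Big)^2 .
\]
On $\{0,\dots,n-2\}$, the polynomial $H$ is positive for $m\le j\le n-2-2m$ and zero elsewhere. This range contains $j^*$ for large $n$. The degree bound, part i), and $\varphi(j^*)=1$ follow.

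For $j$ in this range,
\[
\frac{H(j+1)}{H(j)}=\frac{(j+1)(n-2-j-2m)}{(j+1-m)(n-2-j)},
\]
which is at least one if and only if $3(j+1)\le n-1$. Hence $H(j)\le H(j^*)$ on $\{0,\dots,n-2\}$. As $|P_m|\le1$ on $[-1,1]$, for $j\ne j^*$ we get
\[
\varphi(j)\le\frac{n^2}{m^2(j-j^*)^2}\le\frac{n^{1/5}}{(j-j^*)^2}.
\]
The sum over $j\notin I$ is $O(n^{1/5-1/3})$, which proves ii).

For iii), $H(z)/H(j^*)$ is a product of $3m$ ratios of linear factors. For $|z|\le2n$ and large $n$, each numerator has modulus at most $3n$, and each denominator is at least $n/4$. So the product has modulus at most $12^{3m}$. The recurrence $P_{i+1}=2uP_i-P_{i-1}$ gives $|P_m(u)|\le7^m$ for $|u|=3$. By the maximum principle, $|F(u)|\le7^m$ for $|u|\le3$. Since $|z-j^*|\le3n$, this proves iii).
\end{proof}

\begin{claim}\label{cl:match}
$\E\varphi(J)-\E\varphi(J_0)=o(1/n)$.
\end{claim}

\begin{proof}
Newton's formula gives $\varphi(z)=\sum_{r=0}^{5m}\Delta^r\varphi(0)\binom zr$, where $\Delta$ is the forward difference. The terms with $r<m$ vanish by part i). For the other terms, $\Delta^r\varphi(0)=\varphi^{(r)}(\xi)$ for some $\xi\in[0,r]\subseteq[0,n]$. Cauchy's estimate on the circle of radius $n$ about $\xi$, together with part iii), gives $|\Delta^r\varphi(0)|\le A^mr!/n^r$. By \eqref{eq:moments}, $r!\le(5m)^r$ and $5m<n$,
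\[
|\E\varphi(J)-\E\varphi(J_0)|\le\sum_{r=m}^{5m}A^mn^3\Big(\frac{r!}{n^r}\Big)^{1/2}\le n^4\Big(\frac{5A^2m}n\Big)^{m/2}.
\]
This is $o(1/n)$, because $m/n\to0$ and $m\ge n^{9/10}$.
\end{proof}

We can now finish the proof. We have $\E\varphi(J_0)\ge\Prob(J_0=j^*)\ge2/(3n)$, so Claim~\ref{cl:match} gives $\E\varphi(J)=(1+o(1))\,\E\varphi(J_0)$. Since $\Prob(J_0=j)\le2/n$, Claim~\ref{cl:poly}~ii) shows that the values $j\notin I$ contribute $o(1/n)$ to $\E\varphi(J_0)$. For $j\in I$ and large $n$, we have $j>5m$, and $w_{j+2}=(1-o(1))W_n$ by Lemma~\ref{lem:asym}. Multiplying \eqref{eq:local} by $\varphi(j)\ge0$ and summing over $I$ yields
\[
N\,\E\varphi(J)\ \ge\ g\sum_{j\in I}w_{j+2}\,\varphi(j)\,\Prob(J_0=j)\ \ge\ (1-o(1))\,g\,W_n\,\E\varphi(J_0).
\]
Hence $N/g\ge(1-o(1))W_n$ for every profile realizing $c$. Thus
\[
(1-o(1))W_n\le1/\eps_\win(n)\le v_\win(n)\le W_n+L_n+1,
\]
and Lemma~\ref{lem:asym} gives the result.
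\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:pos}}

\begin{proof}
Suppose $p$ is singular, and let $s\ge2$ be least with $d_s=0$. Fix a race $S$ of size $s$ and $x\in S$. The system \eqref{eq:tri} can be inverted on the smaller races, and $\delta(x,S)$ does not appear in $\tau(x,S)$. So there are constants $\gamma_R$ such that every profile satisfies
\[
\tau(x,S)=\sum_{x\in R\subsetneq S,\ |R|\ge2}\gamma_R\,\tau(x,R).
\]
Prescribe that $x$ is first in $R$ if $\gamma_R\ge0$, last in $R$ if $\gamma_R<0$, and last in $S$. A realizing profile would make the left side negative and the right side nonnegative. Hence some strict pattern is not realized.

From now on, let $p$ be nonsingular and write $\Lambda=\Lambda(p)$. We have $\Lambda>0$, since $q$ is not the same for all profiles of a given size. Summing \eqref{eq:tri} over $x\in S$ shows the following. If the deviations sum to zero in every proper subrace of $S$, then
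\begin{equation}\label{eq:zero}
\sum_{x\in S}\tau(x,S)=d_s\sum_{x\in S}\delta(x,S).
\end{equation}

For i), let $(x,T)$ attain $\Lambda$. Take a strict pattern in which $x$ is last in $S$ when $\kappa_x(T,S)>0$, and first in the other races containing $x$. If scores in the same race differ by at least $g$, then $\tau(x,S)\le-g(s-1)/2$ when $x$ is last, and $\tau(x,S)\ge g(s-1)/2$ when $x$ is first. By \eqref{eq:kappa}, $0\le h_kq(x,T)\le N-g\Lambda/2$. Thus $\eps_p\le2/\Lambda$.

Conversely, fix a strict pattern. Let $\beta(x,S)$ be the number of candidates it places below $x$ in $S$, minus $(s-1)/2$. Set $N=1$ and $\tau=2\beta/\Lambda$, and solve \eqref{eq:tri} for $\delta$, with $\delta=0$ on singletons. By \eqref{eq:zero} and induction on $s$, the deviations sum to zero in every race, so they define a table. Since $|\tau(x,S)|\le(s-1)/\Lambda$, equation \eqref{eq:kappa} gives $q\ge0$. By Lemma~\ref{lem:flow}, a weighted profile realizes the pattern with margin $2/\Lambda$. Approximating its weights by rationals gives profiles whose margins tend to $2/\Lambda$. This proves i), and it shows that every strict pattern is realized.

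For ii), we build an integer table in order of increasing race size, starting from $t(x,\{x\})=N$. Given the tallies in the proper subraces of $S$, choose the real tallies in $S$ for which $\tau(x,S)=2|d_s|\beta(x,S)$. They sum to $N$ by \eqref{eq:zero}. Round each of them up or down so that the sum stays $N$. Each score moves by less than $|d_s|$, so the prescribed order survives, and $|\tau(x,S)|\le|d_s|s\le2d(s-1)$. Later steps do not change the scores in $S$. By \eqref{eq:kappa}, $h_kq(x,T)\ge N-2d\Lambda\ge0$ on every arc, and Lemma~\ref{lem:flow} applies.

For iii), integer points make the margin of any realizing profile at least $1/N$. Now apply i) and ii).
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:geo}}

\begin{proof}
The binomial theorem gives $d_s=(\mu-\lambda)^{s-1}\ne0$. Fix $x$. By \eqref{eq:score}, the map from $q(x,\cdot)$ to $\sigma(x,\cdot)$ is the tensor product, over the candidates $z\ne x$, of copies of
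\[
K=\begin{pmatrix}1&1\\ \lambda&\mu\end{pmatrix},\qquad\text{where}\quad
K^{-1}=\frac1{\mu-\lambda}\begin{pmatrix}\mu&-1\\-\lambda&1\end{pmatrix}.
\]
The rows of $K$ correspond to $z\notin S$ and $z\in S$, and its columns to $z\notin T$ and $z\in T$. The same map sends $q(x,T)-N/h_k$ to $\tau(x,S)$, and $\tau(x,\{x\})=0$. So the coefficients $\kappa_x(T,S)$ are entries of the tensor power of $K^{-1}$, and
\[
\sum_{S\ni x,\ s\ge2}(s-1)|\kappa_x(T,S)|
=\frac{\partial}{\partial\theta}\,\frac{(\mu+\theta)^{n-k}(\lambda+\theta)^{k-1}}{(\mu-\lambda)^{n-1}}\bigg|_{\theta=1}.
\]
This gives the formula for $\Lambda(p)$. Its last factor is of order $n$ for every $k$. The maximum of $h_k(1+\mu)^{n-k}(1+\lambda)^{k-1}$ is $n(2+\lambda+\mu)^{n-1}$ times the largest atom of a binomial distribution, and that atom is of order $n^{-1/2}$. This gives the growth rate. For $\lambda=1$ and $\mu=2$, the points are integers and $d=1$, so Theorem~\ref{thm:pos}~iii) applies.
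\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:best}}

\begin{proof}
Fix an arc $(x,T)$, and compare two one-voter profiles, of which exactly one uses it. Their values of $q(x,T)$ differ by one, and their values of each $\tau(x,S)$ differ by at most one. By \eqref{eq:kappa}, $\sum_S|\kappa_x(T,S)|\ge1$. Since $\sum_kh_k=n2^{n-1}$, we get $\Lambda(p)\ge\max_kh_k\ge2^{n-1}$. The first statement follows from Theorem~\ref{thm:pos}.

Next, consider the points $\lceil b/2\rceil=b/2+(1-(-1)^b)/4$. Here $d_2=1$ and $|d_s|=2^{s-3}$ for $s\ge3$, so the rule is nonsingular. Fix $x$, and for $S\ni x$ let
\[
\chi(S):=\sum_{T\ni x}(-1)^{|S\cap T|-1}\Big(q(x,T)-\frac N{h_k}\Big).
\]
The rule agrees with plurality on pairs, so \eqref{eq:score} gives
\[
\tau(x,S)=\frac12\sum_{z\in S\setminus\{x\}}\tau(x,\{x,z\})-\frac14\chi(S).
\]
Suppose $|\tau(x,S)|\le s-1$ for all $S\ni x$. Then $|\chi(S)|\le6n$. By Fourier inversion on the subsets of $X\setminus\{x\}$, each $q(x,T)-N/h_k$ is an average of the numbers $\pm\chi(S)$, so its absolute value is at most $6n$.

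By nonsingularity, some table has $\tau(x,S)=(s-1)\operatorname{sign}\kappa_x(T,S)$ for all $S\ni x$ with $s\ge2$. For this table, \eqref{eq:kappa} gives $\sum_S(s-1)|\kappa_x(T,S)|\le6n$. Hence $\Lambda\le6n^22^n$. Dividing the points by $n$ multiplies $\Lambda$ by $n$, and Theorem~\ref{thm:pos}~i) gives the second statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alon(2002)]{Alon} Alon, N. (2002). Voting paradoxes and digraphs realizations. \emph{Advances in Applied Mathematics} 29, 126--135.

\bibitem[Block and Marschak(1960)]{BM} Block, H. D. and J. Marschak (1960). Random orderings and stochastic theories of responses. In \emph{Contributions to Probability and Statistics}. Stanford University Press.

\bibitem[Broder et al.(2000)]{BCFM} Broder, A. Z., M. Charikar, A. M. Frieze and M. Mitzenmacher (2000). Min-wise independent permutations. \emph{Journal of Computer and System Sciences} 60, 630--659.

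\bibitem[Cheung and Masatlioglu(2025)]{CM} Cheung, P. H. Y. and Y. Masatlioglu (2025). Frame-dependent random utility. arXiv preprint.

\bibitem[De Santis and Spizzichino(2023)]{DS} De Santis, E. and F. Spizzichino (2023). Construction of voting situations concordant with ranking patterns. \emph{Decisions in Economics and Finance} 46, 129--156. See Section 4 of arXiv:2205.15679.

\bibitem[Erd\H{o}s and Moon(1965)]{ErdosMoon} Erd\H{o}s, P. and J. W. Moon (1965). On sets of consistent arcs in a tournament. \emph{Canadian Mathematical Bulletin} 8, 269--271.

\bibitem[Erd\H{o}s and Moser(1964)]{EM} Erd\H{o}s, P. and L. Moser (1964). On the representation of directed graphs as unions of orderings. \emph{Publications of the Mathematical Institute of the Hungarian Academy of Sciences} 9, 125--132.

\bibitem[Falmagne(1978)]{Falmagne} Falmagne, J.-C. (1978). A representation theorem for finite random scale systems. \emph{Journal of Mathematical Psychology} 18, 52--72.

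\bibitem[Fiorini(2004)]{Fiorini} Fiorini, S. (2004). A short proof of a theorem of Falmagne. \emph{Journal of Mathematical Psychology} 48, 80--82.

\bibitem[Hanson(1972)]{Hanson} Hanson, D. (1972). On the product of the primes. \emph{Canadian Mathematical Bulletin} 15, 33--37.

\bibitem[Hoeffding(1963)]{Hoeffding} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 13--30.

\bibitem[Kalai and Mossel(2015)]{KM} Kalai, G. and E. Mossel (2015). Sharp thresholds for monotone non-Boolean functions and social choice theory. \emph{Mathematics of Operations Research} 40, 915--925.

\bibitem[McGarvey(1953)]{McGarvey} McGarvey, D. C. (1953). A theorem on the construction of voting paradoxes. \emph{Econometrica} 21, 608--610.

\bibitem[Minsky and Papert(1969)]{MP} Minsky, M. and S. Papert (1969). \emph{Perceptrons}. MIT Press.

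\bibitem[Saari(1989)]{Saari} Saari, D. G. (1989). A dictionary for voting paradoxes. \emph{Journal of Economic Theory} 48, 443--475.

\bibitem[Stearns(1959)]{Stearns} Stearns, R. (1959). The voting problem. \emph{American Mathematical Monthly} 66, 761--763.

\bibitem[Takei et al.(2000)]{TIS} Takei, Y., T. Itoh and T. Shinozaki (2000). Constructing an optimal family of min-wise independent permutations. \emph{IEICE Transactions on Fundamentals} E83-A, 747--755.

\end{thebibliography}

\end{document}
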